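# Imitating Any Convex Social Welfare Function with log log d Comparisons

Claude

*Autonomous unpublished manuscript*

## Abstract

How much must a policy maker tell us before we can act on their behalf, if we assume no formula for their social welfare function? We require only that their ranking of utility vectors for $d$ individuals is monotone, anonymous and convex. For fixed accuracy and utility range, we prove that $\Theta(\log\log d)$ pairwise comparisons are necessary and sufficient to find a near-optimal policy in a convex set of policies. For scale-invariant preferences our algorithm tolerates unknown noise. Under logistic noise and in large populations, it attains accuracy $\varepsilon$ with $\tilde O(\varepsilon^{-4}\log\log d)$ comparisons, which is optimal up to powers of $\log(1/\varepsilon)$. We also show that learning the welfare function itself from past decisions takes $(\log d)^{\Theta(1/\varepsilon)}$ examples. Imitating a policy maker is therefore exponentially cheaper than understanding them.

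## 1 Introduction

A policy gives a utility to each of $d$ individuals, and a policy maker ranks policies by the resulting vectors. Pardeshi, Shapira, Procaccia and Singh (2024) proposed learning this ranking for two purposes: to *understand* the policy maker and to *imitate* their choices. They proved PAC bounds for rankings given by weighted power means. They left non-parametric families open, and identified populations of national size as an obstacle.

The parametric assumption excludes ordinary objectives. A health ministry might give half its weight to average utility and half to the average utility of the worst-off tenth. It might use the Gini welfare function, or a rule that it cannot write down. We allow all of these by keeping only three classical axioms: higher utilities are better, names do not matter, and mixing two acceptable utility vectors gives an acceptable one. The resulting class contains arbitrary symmetric, increasing, concave functions of $d$ variables. We determine what it costs to understand and to imitate a policy maker in this class.

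**Table 1.** Examples or comparisons needed for accuracy $\varepsilon$. The table assumes full anonymity, constant utility range, noise level and confidence, and $\log d\ge\varepsilon^{-2}$. The notation $\tilde O$ hides only powers of $\log(1/\varepsilon)$.

| Task | Upper bound | Lower bound |
|---|---|---|
| Predict values or comparisons from past decisions | $(\log d)^{O(1/\varepsilon)}$ | $(\log d)^{\Omega(1/\varepsilon)}$ |
| Choose a policy, logistic noise | $\tilde O(\varepsilon^{-4}\log\log d)$ | $\Omega(\varepsilon^{-4}\log\log d)$ |
| Choose a policy, no noise, scale invariance not assumed | $\tilde O(\varepsilon^{-4}\log\log d)$ | $\Omega(\varepsilon^{-1}\log\log d)$ |
| Choose a policy, no noise, Pigou–Dalton in place of convexity | $(\log d)^{O(1/\varepsilon)}$ | $(\log d)^{\Omega(1/\varepsilon)}$ |

**Our contributions.** Our main result, Theorem 4.1, is an algorithm that asks the policy maker to compare hypothetical utility vectors and returns a near-optimal feasible policy. The population size enters its query bound only through a single factor $\log\log d$. Without noise, the algorithm needs no numerical representation of the preference, and not even continuity. For scale-invariant preferences it handles logistic, probit and i.i.d. noise without being told which is present.

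Theorem 5.1 gives a matching lower bound under logistic noise. For large populations the two bounds agree, up to polylogarithmic factors independent of $d$, in the accuracy, the noise level, the utility range, and the number of groups that the policy maker may treat differently. The theorem also shows that convexity cannot be weakened to the Pigou–Dalton transfer principle.

Theorem 3.1 answers the non-parametric question of Pardeshi et al. for passive data. The whole class is learnable with sample complexity polylogarithmic in $d$, and the exponent is necessarily of order $1/\varepsilon$.

**Related work.** Ge, Juba and Vorobeychik (2024) learn linear utilities from comparisons. Zilberstein et al. (2026) elicit preferences over outcomes in order to optimize a policy. They restrict to linear utilities after proving an exponential lower bound for arbitrary monotone ones. The elicitation bounds in both papers are at least linear in $d$. So are the general bounds for convex optimization from comparisons (Jamieson, Nowak and Recht, 2012; Saha, Koren and Mansour, 2022; Scheinberg and Xiong, 2026; Richtárik and Mahran, 2026).

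Our axioms and their link to Lorenz dominance are classical (Atkinson, 1970; Dasgupta, Sen and Starrett, 1973; Shorrocks, 1983). Geometric bucketing of ranks appears in Goel and Meyerson (2006) and Chakrabarty and Swamy (2019). Gupta, Moondra and Singh (2023) build on the latter to obtain $d^{O(1/\varepsilon)}$ solutions that include a near-optimal one for every symmetric monotone norm. Bucketing followed by a general-purpose optimizer is the natural baseline for our problem. It leads to bounds polynomial in $\log d$, exponentially larger than ours.

Our algorithm borrows one-point gradient estimates (Flaxman, Kalai and McMahan, 2005), binary-tree noise from differential privacy (Dwork et al., 2010; Chan, Shi and Song, 2011), and random thresholds from econometrics (Lewbel, 2000). Its treatment of ordinal preferences parallels normalized gradient methods for quasi-convex functions (Hazan, Levy and Shalev-Shwartz, 2015).

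## 2 Problem Setup

There are $d\ge3$ individuals in $g$ known groups, the smallest of size $d_0$. Policies have utility vectors in $[u_{\min},u_{\max}]^d$, and $\kappa=\log(u_{\max}/u_{\min})$. We assume $\kappa\ge1$, enlarging the range if needed.

**Definition 2.1.** A *convex social preference* is a complete and transitive relation $\succeq$ on $\mathbb R^d_{>0}$ with the following properties.

- *Pareto:* $u\ge v$ implies $u\succeq v$, and $u\succ v$ if every coordinate inequality is strict.
- *Anonymity:* permuting the members of a group yields an indifferent vector.
- *Convexity:* every set $\{u:u\succeq v\}$ is convex.

We write $\mathcal W$ for the class of functions $W:\mathbb R^d_{>0}\to\mathbb R_{>0}$ that are nondecreasing, concave, homogeneous of degree one, and invariant under permutations within groups.

Each $W\in\mathcal W$ induces a scale-invariant convex social preference. The class contains the generalized Gini functions and the power means with $p\le1$ whose weights are constant on groups. It is closed under sums and minima. Taking $g=1$ gives full anonymity, while $g=d$ imposes none.

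**Noise.** A policy maker with welfare function $W\in\mathcal W$ chooses $u$ over $v$ with probability
$$\Psi\big(\log W(u)-\log W(v)\big),$$
with fresh randomness in each comparison. The link $\Psi$ is nondecreasing, satisfies $\Psi(-z)=1-\Psi(z)$, and is concave on $[0,\infty)$. It may jump at $0$. The learner knows only a number $\beta>0$ with $\Psi(1)\ge\frac12+\beta$.

This covers the three comparison models of Pardeshi et al. Noiseless answers have $\beta=\frac12$, and flips with probability $\rho$ have $\beta=\frac12-\rho$. Logistic noise, $\Psi(z)=1/(1+e^{-\tau z})$, has $\beta=\frac12\tanh(\tau/2)$.

**Lorenz dominance.** Let $S_{i,k}(u)$ be the sum of the $k$ smallest utilities in group $i$. Write $u\sqsupseteq v$ if $S_{i,k}(u)\ge S_{i,k}(v)$ for all $i,k$. We also use the distance function of consumer theory (Deaton, 1979),
$$\Gamma_v(u)=\sup\{t>0:u/t\succeq v\}.$$

**Lemma 2.2.** *Let $\succeq$ be a convex social preference.*

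*(a) $\Gamma_v\in\mathcal W$ and $\Gamma_v(v)=1$. We have $u/t\succ v$ for $t<\Gamma_v(u)$, and $v\succ u/t$ for $t>\Gamma_v(u)$. If $W\in\mathcal W$ induces $\succeq$, then $\Gamma_v=W/W(v)$.*

*(b) If $u\sqsupseteq v$, then $u\succeq v$, and $W(u)\ge W(v)$ for all $W\in\mathcal W$.*

**Staircases.** Fix $\varepsilon\in(0,1)$. Label the members of each group arbitrarily by *ranks* $1,2,\dots$. Cut the ranks into consecutive *blocks*, where a block starting at rank $k$ has $\lfloor\varepsilon e^{-\kappa}k\rfloor+1$ members and the last block is truncated. Let $N$ be the total number of blocks.

A *staircase* is a vector in $[u_{\min},u_{\max}]^d$ that is constant on blocks and nondecreasing in rank within each group. Let $\lfloor u\rfloor$ be the staircase whose value on a block starting at rank $k$ is the $k$-th smallest utility of $u$ in that group.

**Lemma 2.3.** *Each group has at most $n_0=1+2e^\kappa\varepsilon^{-1}\log d$ blocks. Every $u\in[u_{\min},u_{\max}]^d$ satisfies $(1+\varepsilon)\lfloor u\rfloor\sqsupseteq u\sqsupseteq\lfloor u\rfloor$.*

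All proofs are in Appendix A. The lower bounds use the quantity
$$\Lambda=\varepsilon\,(\log d_0)/\kappa .$$

## 3 Learning From Past Decisions

Let $W\in\mathcal W$ satisfy $W(\mathbf 1)=1$. Examples are i.i.d. from an arbitrary distribution, with utilities in $[u_{\min},u_{\max}]$.

In the *cardinal* task, an example is a vector $u$ with a label in $[u_{\min},u_{\max}]$ whose conditional mean is $W(u)$. A prediction $\hat W(u)$ is *wrong* if $|\log\hat W(u)-\log W(u)|>\varepsilon$.

In the *ordinal* task, an example is a pair $(u,v)$ with a noisy comparison. A predicted order is *wrong* if it is incorrect and $|\log W(u)-\log W(v)|>\varepsilon$.

**Theorem 3.1.** *The following hold for both tasks.*

*(a) There is a learner that uses*
$$\Big(\frac{e^\kappa\log d}{\varepsilon}\Big)^{O(g\kappa/\varepsilon)}\cdot\frac{\log(2/\delta)}{\alpha\beta^2}$$
*examples and, with probability at least $1-\delta$, is wrong on at most an $\alpha$ fraction of the distribution.*

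*(b) Let $\varepsilon\le1/128$ and $\Lambda\ge2$. Every learner that achieves $\alpha=1/10$ with $\delta=1/3$ needs at least $\frac1{20}\Lambda^{g\kappa/(1024\varepsilon)}$ examples. This holds even if there is no noise and the learner chooses its examples adaptively.*

*Proof sketch.* Up to a factor $e^\varepsilon$, a staircase is described by the locations of $g\kappa/\varepsilon$ steps. This partitions the utility vectors into few cells, and $W$ is nearly constant on each. For (b), we construct many staircases whose welfare values can be set independently. ∎

For fixed $\varepsilon$, $g$ and $\kappa$, the whole class is thus learnable from polylogarithmically many examples. Part (b) shows that queries cannot remove the exponential dependence on $1/\varepsilon$. To act for the policy maker, however, we need not know their preference everywhere.

## 4 Choosing a Policy From Pairwise Comparisons

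The learner is given a nonempty compact convex *menu* $\mathcal K\subseteq[u_{\min},u_{\max}]^d$. For instance, $\mathcal K$ may consist of the expected utility vectors of all randomized decision rules for a distribution of dilemmas. The learner may ask the policy maker to compare any two positive vectors.

**Theorem 4.1.** *For $\varepsilon,\delta\in(0,1)$, there is an algorithm that asks*
$$O\!\left(\frac{g^2\kappa^2}{\beta^2\varepsilon^4}\Big(\log\log d+\kappa+\log\frac{g}{\varepsilon\delta}\Big)\log^6\frac{g\kappa}{\beta\varepsilon}\right)$$
*comparisons and returns $\hat u\in\mathcal K$ such that, with probability at least $1-\delta$:*

*(a) If the answers come from any $W\in\mathcal W$ and any link $\Psi$, then $W(\hat u)\ge e^{-\varepsilon}\max_{\mathcal K}W$.*

*(b) If the answers are noiseless ($\beta=\frac12$) and come from any convex social preference, then $\hat u\succ e^{-\varepsilon}u$ for every $u\in\mathcal K$.*

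*Each vector shown to the policy maker takes $O(\kappa/\varepsilon)$ distinct values in each group.*

Part (b) extends to i.i.d. flips by majority voting. A bound of $T$ comparisons then grows by a factor $O(\log(T/\delta)/(1-2\rho)^2)$.

### 4.1 Coordinates for the Menu

Let $\mathcal Y$ be the set of staircases $y$ such that $u\sqsupseteq y$ for some $u\in\mathcal K$. It is compact. It is also convex, because $S_{i,k}$ is concave in general and linear on staircases.

For a block $j$, let $\partial_jy$ be $y_j$ minus the value of $y$ on the preceding block of the group. For a first block, let $\partial_jy=y_j$. Let $\mathbf 1_{\ge j}$ indicate block $j$ and the later blocks of its group. Put $Q=g(1+\kappa)$.

**Lemma 4.2.** *There is $b\in\mathcal Y$ such that $\sum_j\partial_jy/b_j\le Q$ for all $y\in\mathcal Y$.*

Define $a_j(y)=\partial_jy/(Qb_j)$ for $j\in[N]$, and $a_0(y)=1-\sum_{j\ge1}a_j(y)$. Then $a$ is an affine map from $\mathcal Y$ into the probability simplex on $N+1$ points, and
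$$y=Q\sum_{j\ge1}a_j(y)\,b_j\mathbf 1_{\ge j},\qquad y\le Qb. \tag{1}$$

### 4.2 The Algorithm

We describe the algorithm for $\varepsilon\le1/4$. It achieves accuracy $7\varepsilon$, and Theorem 4.1 follows by rescaling $\varepsilon$. For a large absolute constant $C_1$, set
$$h=\lfloor\log_2(2+\kappa/\varepsilon)\rfloor+1,\quad \omega=\log\frac{4Q}\varepsilon,\quad \lambda=C_1\log\frac Q{\beta\varepsilon},\quad \sigma=\frac\varepsilon{2\lambda},$$
$$T=\Big\lceil\Big(\frac{128\,Qh\lambda\omega}{\beta\varepsilon^2}\Big)^2\log\frac{N+1}\delta\Big\rceil,\qquad \eta=\frac1h\sqrt{\frac{\log(N+1)}T}.$$

In each round $t=1,\dots,T$, do the following.

1. **Update.** Let $y_t\in\mathcal Y$ maximize $\eta\sum_{t'<t}\langle\hat\gamma_{t'},a(y)\rangle-\sum_{j=0}^Na_j(y)\log a_j(y)$. Put $x_t=y_t+\varepsilon b$.

2. **Merge.** Blocks of one group with equal $\lfloor\varepsilon^{-1}\log x_{t,j}\rfloor$ form a *class*. Let $U_t$ be the linear map that gives each class the value of its last block. Put $b'=U_tb$, $w_t=U_tx_t$ and $v_t=e^{-2\varepsilon}w_t$.

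3. **Perturb.** Number the classes of each group from the top. An *interval* is a set of existing classes of the form $\{r2^l+1,\dots,(r+1)2^l\}$, with integers $r\ge0$ and $0\le l<h$. For each interval $I$, let $b'_I=\min_Ib'$ and draw $\xi_I$ independently with density $e^{-|\xi|}/2$. Put $\zeta=\sigma\sum_I\xi_Ib'_I\mathbf 1_I$.

4. **Ask.** Draw $s$ uniformly from $[-3\omega,\omega]$. If $|\zeta|\le\frac\varepsilon2b'$ coordinatewise, ask whether $e^{-s}(w_t+\zeta)$ is preferred to $v_t$, and record the answer as $o_t\in\{0,1\}$. Otherwise set $o_t=0$.

5. **Estimate.** For a block $j$, use binary expansion to partition its class and the higher classes of its group into a set $\mathcal D(j)$ of intervals. Put
$$\chi_j=\sum_{I\in\mathcal D(j)}\frac{b_j}{b'_I}\operatorname{sign}\xi_I,\qquad \hat\gamma_{t,j}=o_t\chi_j,\qquad\hat\gamma_{t,0}=0.$$

In case (a), let $\hat v$ be the average of the $v_t$. In case (b), let $\hat v$ be the best $v_t$, found with $T-1$ further comparisons. Return any $\hat u\in\mathcal K$ with $\hat u\sqsupseteq\hat v$.

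Computing $b$ is a convex–concave saddle point problem. The updates and the final step are convex programs.

*Proof sketch of Theorem 4.1.* The random threshold $s$ turns one comparison into an unbiased observation of a concave function, whatever the link. Merging hardly changes the current iterate and can only improve a competitor, so it suffices to estimate a gradient in $O(g\kappa/\varepsilon)$ dimensions. The tree-structured noise estimates all required directional derivatives from one answer, with a polylogarithmic loss. The population size enters only through the entropy in Step 1, whose range is $\log(N+1)=O(\log\log d+\kappa+\log(g/\varepsilon))$. ∎

## 5 Lower Bounds for Choosing a Policy

**Theorem 5.1.** *Let $\varepsilon\le1/128$ and $\Lambda\ge2$. There is a menu $\mathcal K$ with the following property. Suppose that an algorithm asks at most $T$ comparisons and, for every $W\in\mathcal W$, returns $\hat u\in\mathcal K$ with $W(\hat u)\ge e^{-\varepsilon}\max_{\mathcal K}W$ with probability at least $2/3$.*

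*(a) Under logistic noise with parameter $\tau$, $\;T=\Omega\big(g^2\kappa^2\tau^{-2}\varepsilon^{-4}\log\Lambda\big)$.*

*(b) Without noise, $\;T=\Omega\big(g\kappa\,\varepsilon^{-1}\log\Lambda\big)$.*

*(c) If the guarantee holds for all positive homogeneous $W$ that are monotone with respect to $\sqsupseteq$, then $T\ge\frac16\Lambda^{g\kappa/(1024\varepsilon)}$, even without noise.*

Suppose that $\tau\le1$, so that $\beta=\Theta(\tau)$, and that the groups have equal size, large in terms of $g$, $\kappa$ and $\varepsilon$. For constant $\delta$, part (a) then matches Theorem 4.1 up to the factor $\log^6(g\kappa/(\beta\varepsilon))$.

Part (c) replaces concavity by the Pigou–Dalton principle, under which transfers from the better-off to the worse-off never reduce welfare. Its bound is matched, in the regime of Table 1, by scanning one feasible policy from each cell of Appendix A.3.

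## 6 Discussion

Our results separate the two goals of learning a social welfare function. Under the same axioms, predicting all of a policy maker's judgments takes $(\log d)^{\Theta(1/\varepsilon)}$ examples, whereas finding a policy they would regard as nearly optimal takes $\tilde\Theta(\varepsilon^{-4}\log\log d)$ noisy comparisons.

There are several limitations. The comparisons concern hypothetical outcomes, and we do not know the complexity when only feasible policies may be shown. Our constants are too large for a survey of a human respondent, and we report no experiments. The lower bounds need $\log d_0\ge2\kappa/\varepsilon$, so better rates in $\varepsilon$ may hold for smaller populations. Without noise, the exponent of $1/\varepsilon$ is only known to lie between $1$ and $4$. Finally, convexity excludes inequality-seeking preferences, such as power means with $p>1$.

## A Deferred Proofs

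### A.1 Proof of Lemma 2.2

(a) By Pareto, $\min_iu_i/v_i\le\Gamma_v(u)\le\max_iu_i/v_i$. Thus $\Gamma_v$ is positive and finite, and $\Gamma_v(v)=1$.

If $t<\Gamma_v(u)$, then $u/t\succ u/t'\succeq v$ for some $t'>t$. If $t>\Gamma_v(u)$, completeness gives $v\succ u/t$.

Homogeneity holds by definition, and monotonicity and symmetry are inherited from $\succeq$. If $u/t\succeq v$ and $u'/t'\succeq v$, convexity gives $(u+u')/(t+t')\succeq v$. So $\Gamma_v$ is superadditive, hence concave. The formula $\Gamma_v=W/W(v)$ follows from homogeneity of $W$.

(b) We use a standard fact (Marshall, Olkin and Arnold, 2011, Chapters 4 and 5). If for every $k$ the $k$ smallest entries of $u$ sum to at least those of $v$, then $u$ is coordinatewise at least a convex combination of permutations of $v$. Apply this in each group and take the product of the mixing distributions. Anonymity, convexity and Pareto then give $u\succeq v$. The claim for $W$ follows by taking the preference it induces. ∎

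### A.2 Proof of Lemma 2.3

The starting ranks of successive blocks grow by a factor greater than $1+\varepsilon e^{-\kappa}$. Since $\log(1+x)\ge x/2$ on $[0,1]$, there are at most $n_0$ blocks in a group.

Sort $u$ within groups and put $y=\lfloor u\rfloor$. Then $u\ge y$, which gives the second relation. For the first, fix a group $i$ and a rank $k$. Let $y_{j+1}$ be the value on the block after $j$, or $u_{\max}$ if there is none.

A block $j$ starting at a rank at most $k$ has at most $\varepsilon e^{-\kappa}k$ members besides its first. It therefore contributes at most $\varepsilon e^{-\kappa}k\,(y_{j+1}-y_j)$ to $S_{i,k}(u)-S_{i,k}(y)$. Summing over $j$,
$$S_{i,k}(u)-S_{i,k}(y)\le\varepsilon e^{-\kappa}k\,u_{\max}=\varepsilon k\,u_{\min}\le\varepsilon S_{i,k}(y).\qquad∎$$

### A.3 Proof of Theorem 3.1(a)

We achieve accuracy $5\varepsilon$ for $\varepsilon\le1/5$ and then rescale. Let $[u]$ be $\lfloor u\rfloor$ with its entries rounded down to numbers $u_{\min}e^{j\varepsilon}$, $j\in\mathbb Z$. A *cell* is a set of vectors with the same $[u]$.

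A cell is determined by specifying, for each group and each $1\le j\le\kappa/\varepsilon$, the first block that reaches $u_{\min}e^{j\varepsilon}$, if any. So there are at most $C=(n_0+1)^{g\kappa/\varepsilon}$ cells. Lemmas 2.2 and 2.3 give
$$W([u])\le W(u)\le e^{2\varepsilon}W([u]).$$

The learner predicts the average label in each cell, or the majority answer in each pair of cells. Call a cell or pair *heavy* if its probability is at least $\alpha/C^2$. The others have total probability at most $\alpha$.

Take $O\big(C^2e^{2\kappa}\log(C/\delta)/(\alpha\beta^2\varepsilon^2)\big)$ examples. By Chernoff's and Hoeffding's inequalities, with probability at least $1-\delta$ every heavy cell has its average label within $\varepsilon u_{\min}$ of the mean. Likewise, every heavy pair has its answer frequency within $\beta\varepsilon/2$ of the mean.

In the cardinal task, the logarithmic error on a heavy cell is then at most $4\varepsilon$. In the ordinal task, suppose $\log W(u)-\log W(v)>5\varepsilon$. Every pair in the same two cells has a difference above $\varepsilon$. Concavity gives $\Psi(\varepsilon)\ge\frac12+\beta\varepsilon$, so the majority is correct if the pair of cells is heavy. ∎

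### A.4 Proof of Lemma 4.2

The function $\varphi(y,b)=\sum_j\partial_jy/b_j$ is continuous on $\mathcal Y\times\mathcal Y$ and linear in $y$. It is convex in $b$ because $\partial_jy\ge0$. By the minimax theorem,
$$\min_b\max_y\varphi(y,b)=\max_y\min_b\varphi(y,b)\le\max_y\varphi(y,y).$$
In $\varphi(y,y)$, the first block of a group contributes $1$. Each later block contributes $1-y_{j-1}/y_j\le\log(y_j/y_{j-1})$. Thus each group contributes at most $1+\kappa$. ∎

### A.5 Proof of Theorem 4.1

**Step 1: merging.** A group has at most $2+\kappa/\varepsilon<2^h$ classes. So each class lies in at most $h$ intervals, and $|\mathcal D(j)|\le h$. Since $b'_I\ge b_j$ for $I\in\mathcal D(j)$, we have $|\chi_j|\le h$. The definition of $U_t$ and (1) give
$$U_ty\ge y\ \ (y\in\mathcal Y),\qquad w_t\le e^\varepsilon x_t,\qquad \varepsilon b'\le w_t\le(Q+\varepsilon)b',$$
$$U_t(b_j\mathbf 1_{\ge j})=\sum_{I\in\mathcal D(j)}\frac{b_j}{b'_I}\,b'_I\mathbf 1_I. \tag{2}$$
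In particular $v_t\le(y_t+\varepsilon b)/(1+\varepsilon)\in\mathcal Y$. So each $v_t$, and also their average, is Lorenz-dominated by a policy in $\mathcal K$. The output $\hat u$ therefore exists.

In Steps 2–4 we fix a round $t$ and condition on the past.

**Step 2: the answer measures a concave function.** Define
$$H(z)=\frac1{4\omega}\int_{-3\omega}^{\omega}\Psi(z-s)\,ds.$$
Almost everywhere, $H'(z)=D(z+\omega)/(4\omega)$, where $D(r)=\Psi(r+2\omega)-\Psi(r-2\omega)$.

For $0\le r\le2\omega$ we have $D(r)=\Psi(2\omega+r)+\Psi(2\omega-r)-1$. Concavity of $\Psi$ on $[0,\infty)$ shows that $D$ is nonincreasing on this range, and also on $[2\omega,\infty)$. Put $\beta'=D(2\omega)=\Psi(4\omega)-\frac12\ge\beta$, and note that $D(0)\le2\beta'$. Hence $H$ is concave and nondecreasing on $[-\omega,\infty)$, and
$$\frac{\beta'}{4\omega}\le H'\le\frac{2\beta'}{4\omega}\quad\text{almost everywhere on }[-\omega,\omega]. \tag{3}$$

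Let $X$ be the set of vectors $x\ge\frac\varepsilon2b'$ that are constant on classes. We have $\Gamma_{v_t}(w_t)=e^{2\varepsilon}$. The bounds on $w_t$ then give $\log\Gamma_{v_t}(x)\ge-\omega$ on $X$, and $\log\Gamma_{v_t}(x)\le\omega$ when also $x\le(Q+1)b'$.

Thus $F(x)=H(\log\Gamma_{v_t}(x))$ is a concave nondecreasing function from $X$ to $[0,1]$. When a comparison is asked, $w_t+\zeta\in X$, and Lemma 2.2(a) gives
$$\Pr[o_t=1\mid\xi]=F(w_t+\zeta).$$
In case (b), $\Psi$ is the step function, and the tie $s=\log\Gamma_{v_t}(w_t+\zeta)$ has probability zero.

Put $\|x\|=\max_j|x_j|/b'_j$. For $x,x'\in X$ we have $x'\le(1+2\|x-x'\|/\varepsilon)\,x$. Since $H'\le1/(4\omega)\le\frac12$, the function $F$ is $(1/\varepsilon)$-Lipschitz on $X$. Extend it to all vectors that are constant on classes by
$$F(x)=\sup_{x'\in X}\{F(x')-\|x-x'\|/\varepsilon\}.$$
The extension is concave and $(1/\varepsilon)$-Lipschitz.

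**Step 3: the perturbation is small.** Let $Z=\|\zeta\|/\sigma$, so a comparison is asked exactly when $Z\le\lambda$. On each class, $\zeta_j/(\sigma b'_j)$ is a sum of at most $h$ independent Laplace variables with coefficients in $(0,1]$. Since $\mathbb Ee^{c\xi}=1/(1-c^2)\le4/3$ for $|c|\le\frac12$,
$$\mathbb Ee^{Z/2}\le2g\,2^h(4/3)^h\le2ge^h.$$
Using $1+Z\le4e^{Z/4}$ and $\mathbf 1\{Z>\lambda\}\le e^{(Z-\lambda)/4}$, we obtain
$$\mathbb E\big[(1+Z)\mathbf 1\{Z>\lambda\}\big]\le\nu:=8ge^{h-\lambda/4}. \tag{4}$$
Note also that $\|\zeta\|/\varepsilon=Z/(2\lambda)\le Z$.

**Step 4: the gradient estimate.** Let $\tilde F(x)=\mathbb EF(x+\zeta)$, and consider the concave function
$$\Phi(\theta)=\tilde F\Big(w_t+\sigma\sum_I\theta_Ib'_I\mathbf 1_I\Big).$$
Moving the shift $\theta$ onto the Laplace density and differentiating gives $\partial_I\Phi(0)=\mathbb E[F(w_t+\zeta)\operatorname{sign}\xi_I]$. A concave function whose partial derivatives exist at a point is differentiable there.

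Put $\gamma_{t,j}=\mathbb E[F(w_t+\zeta)\chi_j]$ and $\gamma_{t,0}=0$. By (1), (2) and concavity, every $y\in\mathcal Y$ satisfies
$$\tilde F(U_ty+\varepsilon b')-\tilde F(w_t)\le\frac Q\sigma\langle\gamma_t,a(y)-a(y_t)\rangle.$$

Jensen's inequality gives $\tilde F(w_t)\le F(w_t)=H(2\varepsilon)$. To bound the first term, define
$$z_t(y)=\log\Gamma_{v_t}\big(U_ty+\tfrac\varepsilon2b'\big).$$
Then $z_t(y)\in[-\omega,\omega]$ and $z_t(y)\ge\log\Gamma_{v_t}(y)$.

When $Z\le\lambda$, monotonicity gives $F(U_ty+\varepsilon b'+\zeta)\ge H(z_t(y))$. Otherwise the Lipschitz bound gives $F(U_ty+\varepsilon b'+\zeta)\ge H(z_t(y))-Z$. By (4), we conclude that
$$H(z_t(y))-H(2\varepsilon)\le\frac Q\sigma\langle\gamma_t,a(y)-a(y_t)\rangle+\nu. \tag{5}$$
Finally, $|F(w_t+\zeta)|\le1+Z$, so Step 2 and (4) give
$$\|\gamma_t-\mathbb E\hat\gamma_t\|_\infty\le h\nu. \tag{6}$$

**Step 5: regret.** The update is follow-the-regularized-leader on the convex set $a(\mathcal Y)$. Negative entropy is $1$-strongly convex in $\ell_1$ and has range at most $\log(N+1)$. Also $\|\hat\gamma_t\|_\infty\le h$. The standard bound (Shalev-Shwartz, 2012, Theorem 2.11) gives, for all $y\in\mathcal Y$,
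$$\sum_t\langle\hat\gamma_t,a(y)-a(y_t)\rangle\le\frac{\log(N+1)}\eta+\eta Th^2=2h\sqrt{T\log(N+1)}.$$

Let $L=\log((N+1)/\delta)$, and let $\mathbb E_t$ denote expectation given the past. For each vertex $e_j$ of the simplex, the terms $\langle\mathbb E_t\hat\gamma_t-\hat\gamma_t,\,e_j-a(y_t)\rangle$ are martingale differences bounded by $4h$. By Azuma's inequality and a union bound, with probability at least $1-\delta$ all $N+1$ of their sums are at most $6h\sqrt{TL}$. The same bound then holds with any $a(y)$ in place of $e_j$.

Combining these bounds with (5) and (6), we obtain, simultaneously for all $y\in\mathcal Y$,
$$\frac1T\sum_tH(z_t(y))-H(2\varepsilon)\le\frac Q\sigma\Big(8h\sqrt{L/T}+2h\nu\Big)+\nu\le\frac{\beta\varepsilon}{4\omega}. \tag{7}$$
For the last inequality, the choice of $T$ makes the square-root term at most $\beta\varepsilon/(8\omega)$. The terms containing $\nu$ are at most the same amount when $C_1$ is large, because $g$, $e^h$, $h$ and $\omega$ are bounded by a fixed polynomial in $Q/(\beta\varepsilon)$.

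**Step 6: case (a).** Let $u^*$ maximize $W$ on $\mathcal K$, and take $y=\lfloor u^*\rfloor\in\mathcal Y$. Then $W(y)\ge e^{-\varepsilon}W(u^*)$ and $W(v_t)\le W(u^*)$, so
$$z_t(y)\ge\log W(y)-\log W(v_t)\ge-\varepsilon.$$
By (3),
$$H(z_t(y))-H(-\varepsilon)\ge\frac{\beta'(z_t(y)+\varepsilon)}{4\omega},\qquad H(2\varepsilon)-H(-\varepsilon)\le\frac{6\beta'\varepsilon}{4\omega}.$$
So (7) implies $\frac1T\sum_tz_t(y)\le6\varepsilon$. Since $\log W$ is concave,
$$\log W(\hat u)\ge\frac1T\sum_t\log W(v_t)\ge\log W(y)-6\varepsilon\ge\log W(u^*)-7\varepsilon.$$

**Step 7: case (b).** Take any $u\in\mathcal K$ and $y=\lfloor u\rfloor$. By (3) and (7), the average of $H(z_t(y))$ is at most $H(3\varepsilon)$. Hence $z_t(y)\le3\varepsilon$ for some $t$. Lemmas 2.2 and 2.3 give
$$\Gamma_{v_t}(u)\le(1+\varepsilon)\Gamma_{v_t}(y)<e^{4\varepsilon}.$$
Therefore $\hat u\succeq\hat v\succeq v_t\succ e^{-4\varepsilon}u$.

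The algorithm asks fewer than $2T$ comparisons, all between vectors that are constant on classes. Each of $h,\lambda,\omega$ is $O(\log(g\kappa/(\beta\varepsilon)))$, and $N\le gn_0$. Replacing $\varepsilon$ by $\varepsilon/7$ proves the theorem. ∎

### A.6 The Hard Instances

Assume $\varepsilon\le1/128$ and $\Lambda\ge2$. Set
$$\Delta=64\varepsilon,\qquad R=\Big\lfloor\frac\kappa{2\Delta}\Big\rfloor,\qquad J=gR,\qquad m=\Big\lfloor\frac{\log d_0}{2R\log65}\Big\rfloor-1.$$
Then $\Delta\le\frac12$, $J\ge g\kappa/(256\varepsilon)$, and $m\ge15\Lambda-2\ge\max\{28,\Lambda\}$.

In each group, *layer* $s$ consists of the ranks in $(65^{s-1},65^s]$, for $1\le s\le2R(m+1)$. Rank $1$ joins layer $1$. Divide the layers into $2R$ consecutive *segments*, each with positions $0,\dots,m$. Pair the segments consecutively, obtaining $J$ pairs over all groups.

For $\phi\in[m]^J$, let $P(\phi)$ contain one layer from each segment. In pair $j$, it contains position $\phi_j$ of the first segment and position $m+1-\phi_j$ of the second.

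Define the policy $p_\phi$ as follows. In the $\ell$-th segment of a group it equals $u_{\min}(1+\Delta)^{\ell-1}$ before the layer in $P(\phi)$. From that layer on it equals $u_{\min}(1+\Delta)^\ell$, and we call it *high* there. Ranks beyond the last layer receive the last value. Since $(1+\Delta)^{2R}\le e^\kappa$, all utilities are in range. The menu is
$$\mathcal K=\operatorname{conv}\{p_\phi:\phi\in[m]^J\}.$$

For layer $s$ of group $i$, lying in segment $\ell$, define
$$r_{i,s}(u)=\frac{S_{i,65^s}(u)}{65^s\,u_{\min}(1+\Delta)^{\ell-1}}.$$
This function belongs to $\mathcal W$. It is linear on $\mathcal K$, because all $p_\phi$ are sorted in the same order.

Among the lowest $65^s$ ranks, the fraction lying at least $k$ layers below $s$ is at most $65^{-k}$. Consecutive layers of $p_\phi$ differ by a factor of at most $1+\Delta$. So the average of $p_\phi$ over these ranks is at least $1-\Delta\sum_{k\ge1}65^{-k}=1-\varepsilon$ times its value on layer $s$. Hence
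$$r_{i,s}(p_\phi)\in[1-\varepsilon,1]\cdot\big(1+\Delta\,\mathbf 1\{p_\phi\text{ is high on }(i,s)\}\big). \tag{8}$$

Let $f^+_\theta$ be the average of $r_{i,s}$ over $(i,s)\in P(\theta)$, and let $f^-_\theta$ be the average of $r_{i,s-1}$ over the same set. Consider pair $j$.

- Of its two layers in $P(\theta)$, the policy $p_\phi$ is high on both if $\phi_j=\theta_j$, and on exactly one otherwise.
- Of the two layers just before them, it is high on neither if $\phi_j=\theta_j$, and on exactly one otherwise.

Writing $q(\theta,\phi)$ for the fraction of coordinates on which $\theta$ and $\phi$ agree, we obtain
$$f^\pm_\theta(p_\phi)\in[1-\varepsilon,1]\cdot\Big(1+\tfrac\Delta2\big(1\pm q(\theta,\phi)\big)\Big). \tag{9}$$

Finally, choose greedily a set $\Theta\subseteq[m]^J$ whose distinct members have $q\le\frac12$. Each choice excludes at most $2^Jm^{J/2}$ words. Since $m\ge16$,
$$|\Theta|\ge m^{J/4}\ge\Lambda^{g\kappa/(1024\varepsilon)}.$$
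Since $m\ge28$, we also have $|\Theta|\ge3$.

### A.7 Proof of Theorem 5.1

**Parts (a) and (b).** Let $\mu=\min_{i,s}r_{i,s}$. For $\theta\in[m]^J$, define
$$W_\theta=\frac1{2J}\sum_{(i,s)\in P(\theta)}\min\{r_{i,s},\,(1+\Delta)\mu\}\in\mathcal W.$$
By (8), $W_\theta(p_\theta)\ge(1-\varepsilon)(1+\Delta)$. A successful output therefore has welfare at least $(1-\varepsilon)^2(1+\Delta)\ge1+\Delta-3\varepsilon$.

Draw $\theta$ uniformly. Write the output as $\hat u=\sum_\phi\pi_\phi p_\phi$ by a fixed rule, and draw $\hat\phi$ from $\pi$. By (9),
$$W_\theta(\hat u)\le f^+_\theta(\hat u)\le1+\tfrac\Delta2\big(1+\mathbb E_\pi q(\theta,\hat\phi)\big).$$
Success thus forces $\mathbb E_\pi q\ge1-6\varepsilon/\Delta\ge\frac34$. Overall, $\mathbb Eq(\theta,\hat\phi)\ge\frac12$.

Let $\Pi$ consist of the algorithm's random seed and the answers it receives. Fano's inequality gives $I(\theta_j;\Pi)\ge\Pr[\hat\phi_j=\theta_j]\log m-\log2$. Therefore
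$$\frac1J\sum_jI(\theta_j;\Pi)\ge\frac12\log m-\log2\ge\frac14\log m. \tag{10}$$

The $\theta_j$ are independent, so $\sum_jI(\theta_j;\Pi)\le I(\theta;\Pi)\le T\log2$. Together with (10), this proves (b).

For (a), each of the $2J$ terms in $W_\theta$ lies between $\mu$ and $(1+\Delta)\mu$. Changing $\theta_j$ affects two terms, so it changes $\log W_\theta$ by at most $\Delta/J$ at *every* vector. The log-odds of any answer then change by at most $2\tau\Delta/J$.

Two Bernoulli distributions whose log-odds differ by $x$ have KL divergence at most $x^2/8$. By independence of the $\theta_j$, convexity of KL divergence and the chain rule,
$$I(\theta_j;\Pi)\le I(\theta_j;\Pi\mid\theta_{-j})\le\frac{T\tau^2\Delta^2}{2J^2}.$$
With (10), this gives $T\ge J^2\log m/(2\tau^2\Delta^2)$, which proves (a).

**Part (c).** Let $V^+$ be the maximum of $(f^+_\theta+f^+_{\theta'})/2$ over distinct $\theta,\theta'\in\Theta$, and put $W^\theta=\max\{V^+,f^+_\theta\}$. These functions are positive, homogeneous and monotone with respect to $\sqsupseteq$. At any vector, at most one $\theta\in\Theta$ has $W^\theta\ne V^+$.

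For distinct $\theta,\theta'\in\Theta$ and any $\phi$, we have $q(\theta,\phi)+q(\theta',\phi)\le\frac32$. So (9) gives $V^+\le1+\frac78\Delta=1+\Delta-8\varepsilon$ on $\mathcal K$. As before, success for $W^\theta$ requires welfare at least $1+\Delta-3\varepsilon$.

Fix the seed and run the algorithm with answers from $V^+$. Its queries and output involve at most $2T+1$ vectors. For all but $2T+1$ values of $\theta$, the run on $W^\theta$ is identical and $W^\theta(\hat u)=V^+(\hat u)$, so the algorithm fails. Averaging over the seed gives $2T+1\ge\frac23|\Theta|$, and hence $T\ge|\Theta|/6$. ∎

### A.8 Proof of Theorem 3.1(b)

Let $V^-$ be the minimum of $(f^-_\theta+f^-_{\theta'})/2$ over distinct $\theta,\theta'\in\Theta$. For $A\subseteq\Theta$, define
$$W_A=\min\Big\{V^-,\ \min_{\theta\in A}f^-_\theta\Big\}\in\mathcal W.$$
At any vector $u$, at most one $\theta\in\Theta$ has $f^-_\theta(u)<V^-(u)$. Thus $W_A(u)$ depends on the membership in $A$ of at most one element, which is determined by $u$.

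For $\phi\in\Theta$, (9) gives
$$f^-_\phi(p_\phi)\le1,\qquad V^-(p_\phi)\ge(1-\varepsilon)(1+\Delta/8)\ge e^{6\varepsilon}.$$
So $W_A(p_\phi)\le1$ if $\phi\in A$, and $W_A(p_\phi)\ge e^{6\varepsilon}$ otherwise.

All $f^-_\theta$ take a common value $c$ at $\mathbf 1$. We use the normalized target $W_A/c$, with $A$ uniformly random. The test distribution is uniform over the vectors $p_\phi$, $\phi\in\Theta$, in the cardinal task. In the ordinal task it is uniform over the pairs $(p_\phi,\,e^{3\varepsilon}c^{-1}\mathbf 1)$. The second vector is in range, because its level lies between two possible normalized welfare values of $p_\phi$. In either task, a prediction for $\phi$ is wrong for at least one of the two possibilities $\phi\in A$ and $\phi\notin A$.

Any $n$ examples involve at most $2n$ vectors. Even if they are chosen adaptively and their exact welfare values are disclosed, they reveal at most $2n$ membership bits. The other bits remain uniform. If $n\le|\Theta|/20$, the expected fraction of wrong predictions is at least $\frac12\cdot\frac9{10}=0.45$. A learner with $\alpha=\frac1{10}$ and $\delta=\frac13$ has an expected fraction of at most $\frac23\cdot\frac1{10}+\frac13=0.4$. Hence $n>|\Theta|/20$. ∎
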